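\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}

\DeclareMathOperator{\inst}{inst}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{fs-conjecture}{The Fernandes--Stein conjecture}

\begin{document}

\title{The Geodesic Instability of Memoryless Consensus Is Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a two-colouring of the vertices of a hypercube gives opposite colours to two antipodal Hamming balls of radius $t$. Fernandes and Stein conjectured that some geodesic changes colour at least $2t+1$ times. We prove that some geodesic changes colour at least $(2-o(1))\log t/\log\log t$ times, whatever the dimension. Earlier bounds are constant once the dimension is large. We also obtain the sharp bound $2t+2$ when one of the balls is sufficiently enlarged, and we prove the conjecture asymptotically in dimension $2t+2$.
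\end{abstract}

\maketitle

\section{Introduction}

In the long-lived consensus problem of Dolev and Rajsbaum \cite{dolev-rajsbaum}, a system must keep announcing a representative value for $n$ sensors whose readings change over time. Up to $t$ sensors may be faulty, so the announced value must be shown by at least $t+1$ of them. Subject to this, one would like the announcement to change as seldom as possible.

When the readings are binary and the system has no memory, a decision rule is a colouring $f\colon\{0,1\}^n\to\{0,1\}$ of the hypercube. A run in which each sensor changes at most once is a geodesic of the cube. The \emph{instability} $\inst(f)$ is the largest number of colour changes along a geodesic. The majority vote of $2t+1$ fixed sensors has instability $2t+1$, and the question is whether the remaining sensors can be used to do better.

\begin{fs-conjecture}[\cite{fernandes-stein}]
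Let $f\colon\{0,1\}^n\to\{0,1\}$ take the value $0$ at every point with at most $t$ ones, and the value $1$ at every point with at most $t$ zeros. Then $\inst(f)\ge 2t+1$.
\end{fs-conjecture}

For $n=2t+1$ the only such colouring is the majority vote. Fernandes and Stein \cite{fernandes-stein} describe two families of colourings that attain the conjectured value. They also prove a general lower bound of the form $2t/(n-2t)+O(1)$, and a bound of the form $(1+o(1))t$ in the first nontrivial dimension, $n=2t+2$.

These bounds are useful only when nearly half of the sensors may fail. For $n\ge 3t$ they give a constant. As far as we know, it was therefore open whether, with enough sensors, a bounded instability is compatible with an arbitrary number of faults.

We settle this question. Theorem \ref{unbounded} shows that
\[
\inst(f)\ge (2-o(1))\frac{\log t}{\log\log t}
\]
as $t\to\infty$, uniformly in $n$. We then use it to solve a lopsided form of the problem exactly. If the ball on which $f=1$ has a radius that is large enough in terms of $t$, then the least possible instability is $2t+2$ (see Theorem \ref{lopsided}). It follows that the conjecture holds for monotone rules with a transitive group of symmetries, once $n$ is large in terms of $t$. Finally, for $n=2t+2$ we raise the lower bound from $(1+o(1))t$ to $2t-O(\sqrt t)$, which is asymptotically best possible (see Theorem \ref{middle}).

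We do not prove the full conjecture. For general $n$, a wide gap remains between Theorem \ref{unbounded} and the value $2t+1$.

\section{Terminology}

We identify the vertices of a cube with the subsets of a finite set $V$, and write $\sd$ for symmetric difference and $[q]$ for $\{1,\dots,q\}$. A \emph{colouring} is a map $f\colon 2^V\to\{0,1\}$. It is \emph{$(a,b)$-admissible} if
\[
f(X)=0 \text{ whenever } |X|\le a,
\qquad
f(X)=1 \text{ whenever } |V\setminus X|\le b.
\]
The conjecture thus concerns $(t,t)$-admissible colourings.

A \emph{geodesic} is a sequence of sets in which each step adds or deletes one element, and no element is changed twice. It is \emph{full} if every element is changed, so that it ends at the complement of its first set. A \emph{jump} is a step between sets of different colours, and $\inst(f)$ is the largest number of jumps on a geodesic. Every geodesic extends to a full one, so it makes no difference whether we insist on full geodesics here.

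A sequence of sets is \emph{collinear} if each element changes its membership at most once along it. For instance, $\{1\},\{1,2,3\},\{2,3\}$ is collinear, and so is every increasing chain, but $\{1\},\{1,2\},\{1,3\}$ is not. By making the changes one at a time we can fill in a collinear sequence to a geodesic. Hence the colour changes at most $\inst(f)$ times along any collinear sequence.

For $K\subseteq Y\subseteq V$, the \emph{face} $[K,Y]$ consists of the sets $X$ with $K\subseteq X\subseteq Y$. The \emph{restriction} of $f$ to this face is the colouring $A\mapsto f(K\cup A)$ of the subsets of $Y\setminus K$. Its instability is at most $\inst(f)$.

Let $F\subseteq V$ and let $s\ge 0$ be an integer. We call a set $X$ \emph{$s$-deep off $F$} if
\[
f(X\sd A)=f(X)\quad\text{for all } A\subseteq V\setminus F \text{ with } |A|\le s.
\]
This property is preserved when $F$ is enlarged. Note that adjacent sets of different colours can both be deep off $F$. For example, if $f(X)$ records whether $1\in X$, then every set is $s$-deep off $\{1\}$, for every $s$.

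\section{Lower Bounds for the Instability}

We begin with the bound that holds in every dimension.

\begin{theorem}
\label{unbounded}
Let $j\ge1$ and
\[
t\ge \frac{(4j+1)^j-1}{4j}.
\]
Then every $(t,t)$-admissible colouring $f$ satisfies $\inst(f)\ge 2j+1$. In particular, $\inst(f)\ge(2-o(1))\log t/\log\log t$ as $t\to\infty$, uniformly in the dimension.
\end{theorem}

A bound of order $t/(n-2t)$, such as that of \cite{fernandes-stein}, comes from travelling back and forth between the two balls. Each crossing uses up $n-2t$ coordinates, so for large $n$ only a few crossings fit on one geodesic.

We shall instead use the assumption of small instability to find two deep sets of opposite colours that are close to each other. One of them spans a face on which the colouring is again admissible, with a smaller radius. A geodesic found in that face can be continued through the other deep set, which gains two jumps. Repeating this gives a nested sequence of faces, each adding two terms to an alternating sequence of colours. The deep sets come from the following observation.

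\begin{lemma}
\label{deep}
Suppose that $\inst(f)\le k$, and let $s\ge0$. For every $X\subseteq V$ there is a set $F$ with $|F|\le ks$ such that $X\sd F$ is $s$-deep off $F$.
\end{lemma}

\begin{proof}
Start with $F=\emptyset$. While $X\sd F$ is not $s$-deep off $F$, choose $A\subseteq V\setminus F$ with $|A|\le s$ and $f(X\sd F\sd A)\ne f(X\sd F)$, and replace $F$ by $F\cup A$. The successive sets $X\sd F$ are collinear and alternate in colour, so there are at most $k$ replacements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Put $k=2j$, and define $t_0=0$ and $t_{i+1}=(2k+1)t_i+1$, so that $t_j=((4j+1)^j-1)/(4j)$. We prove the following statement by induction on $i$:
\begin{quote}
If $f$ is $(t_i,t_i)$-admissible and $\inst(f)\le k$, then some full geodesic starts at a set of size at most $t_i$ and has at least $2i+1$ jumps.
\end{quote}
For $i=j$ the conclusion contradicts $\inst(f)\le k$, and this proves the theorem.

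For $i=0$, any full geodesic from $\emptyset$ to $V$ will do. Assume the statement for $i$, write $s=t_i$, and let $f$ be $(t_{i+1},t_{i+1})$-admissible on $V=[n]$, with $\inst(f)\le k$. We proceed in three steps.

\begin{enumerate}[(1)]
\item
\emph{Two deep sets.}
For $0\le m\le n$, Lemma \ref{deep} gives a set $F_m$ with $|F_m|\le ks$ such that $Y_m=[m]\sd F_m$ is $s$-deep off $F_m$. Since $ks\le t_{i+1}$, we have $f(Y_0)=0$ and $f(Y_n)=1$. Choose $m$ with $f(Y_{m-1})=0$ and $f(Y_m)=1$, and put
\[
Y=Y_m,\qquad Z=Y_{m-1},\qquad F=F_{m-1}\cup F_m\cup\{m\}.
\]
Then $Y$ and $Z$ are both $s$-deep off $F$, they agree outside $F$, and
\[
|F|+s\le 2ks+1+s=t_{i+1}.
\]

\item
\emph{An admissible face.}
Let $K=Y\cap F$ and $L=Y\setminus F=Z\setminus F$. For every $A\subseteq L$ with $|A|\le s$ we have
\begin{equation}
\label{three}
f(K\cup A)=0,\qquad f(Y\setminus A)=1,\qquad f(Z\setminus A)=0.
\end{equation}
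The first equality holds because $|K\cup A|\le t_{i+1}$, and the other two hold by depth. The first two say that the restriction of $f$ to $[K,Y]$ is $(s,s)$-admissible. By induction there are a set $A\subseteq L$ with $|A|\le s$ and a geodesic from $K\cup A$ to $Y\setminus A$ with at least $2i+1$ jumps. This geodesic changes exactly the elements of $L$.

\item
\emph{Two more jumps.}
No element of $F$ has been changed so far. We may therefore continue from $Y\setminus A$ to $Z\setminus A$ by changing the elements of $Y\sd Z\subseteq F$. By \eqref{three}, this passes from colour $1$ to colour $0$. We then change all the remaining elements and arrive at $V\setminus(K\cup A)$, which has colour $1$ because $|K\cup A|\le t_{i+1}$.
\end{enumerate}

The resulting full geodesic starts at a set of size at most $t_{i+1}$ and has at least $2i+3$ jumps. This completes the induction. For the asymptotic bound, take the largest $j$ with $(4j+1)^j\le t$.
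\end{proof}

The choice of $m$ in step (1) follows the argument by which Fischer, Lynch and Paterson \cite{flp} find a bivalent initial configuration: one assigns an outcome to each input along a chain, and looks at a place where the outcome changes. Here the outcome is the colour of a nearby deep set.

Although the bound in Theorem \ref{unbounded} grows slowly, it applies to every face of the cube. This leads to an exact result when one of the two balls is large.

\begin{theorem}
\label{lopsided}
For every $t\ge0$ there is a number $T=T(t)$ such that every $(t,T)$-admissible colouring $f$ satisfies $\inst(f)\ge 2t+2$. This bound is attained in every dimension $n\ge t+T+1$.
\end{theorem}

We use Theorem \ref{unbounded} to find many disjoint sets of bounded size that have colour $1$, and keep it when elements of the later sets are added. The next lemma shows that such sets force the required jumps. Its proof breaks the sets into smaller and smaller pieces, until single elements can be exchanged for one another.

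\begin{lemma}
\label{rows}
For all $t\ge0$ and $q\ge1$ there is a number $N=N(t,q)$ with the following property. Let $K_1,\dots,K_N$ be disjoint sets of size $q$, and let $f$ be a colouring of the subsets of their union such that
\begin{enumerate}[(i)]
\item $f(X)=0$ whenever $|X|\le t$, and
\item $f(X)=1$ whenever $K_i\subseteq X\subseteq K_i\cup K_{i+1}\cup\dots\cup K_N$ for some $i$.
\end{enumerate}
Then $\inst(f)\ge 2t+2$.
\end{lemma}

\begin{proof}
Put $k=2t+1$. Suppose that for every $N$ there is a colouring $f_N$ satisfying (i) and (ii) with $\inst(f_N)\le k$. We identify $K_i$ with the \emph{row} $\{i\}\times[q]$.

Call a nonempty subset of $[q]$ a \emph{letter}, and a finite sequence of letters a \emph{word}. A finite set $X\subseteq\mathbb N\times[q]$ has a word $w(X)$, which lists the nonempty sets $\{a:(i,a)\in X\}$ in increasing order of $i$.

Fix $r$. For each $\ell\le r$, label an $\ell$-element set $J\subseteq[N]$ by the values of $f_N$ on the sets that meet exactly the rows in $J$, indexed by their words. The number of possible labels does not depend on $N$. By Ramsey's theorem \cite{ramsey}, if $N$ is large there is an $r$-element set $I\subseteq[N]$ in which all subsets of equal size have the same label. For $X\subseteq I\times[q]$, the colour $f_N(X)$ then depends only on $w(X)$. This defines a colouring $\varphi_r$ of the words of length at most $r$.

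There are finitely many words of each length, so a subsequence of the $\varphi_r$ converges pointwise to a colouring $\varphi$ of all words. Any finite set of rows can be mapped into $I$ in an order-preserving way once $r$ is large. Hence $\varphi$ has these properties:
\begin{enumerate}[(a)]
\item $\varphi(w(X))$ changes at most $k$ times along any finite collinear sequence of sets $X$;
\item a word whose letters have total size at most $t$ has colour $0$;
\item a word whose first letter is $[q]$ has colour $1$.
\end{enumerate}

An \emph{$\ell$-extension} of a word is obtained by inserting any number of letters of size at most $\ell$, in any positions. A word is \emph{$\ell$-stable} if all of its $\ell$-extensions, including the word itself, have the same colour. Every word has an $\ell$-stable $\ell$-extension. Indeed, a finite chain of extensions consists of the words of an increasing chain of sets, so by (a) we can pass to an extension of the other colour at most $k$ times.

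We claim that for $\ell=q,q-1,\dots,1$ there is an $\ell$-stable word of colour $1$ whose letters all have size at most $\ell$. For $\ell=q$, take any $q$-stable word. Inserting $[q]$ at its beginning does not change its colour, so that colour is $1$ by (c).

Suppose that the claim holds for some $\ell\ge2$. Then there are $(\ell-1)$-stable words of colour $1$ whose letters have size at most $\ell$. Let $W$ be one with the fewest letters of size exactly $\ell$. We must show that it has none.

Suppose that $W$ has a letter $S$ of size $\ell$. Delete this occurrence of $S$, and let $W'$ be an $(\ell-1)$-stable $(\ell-1)$-extension of what remains. It has fewer letters of size $\ell$ than $W$, so its colour is $0$. Split $W'=W_1W_2$ at the place of the deleted letter, so that $W_1SW_2$ is an $(\ell-1)$-extension of $W$. Choose distinct elements $u,d\in S$, and start from a set with word
\[
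W_1\,S_1S_2\cdots S_k\,W_2,\qquad\text{where } S_1=\dots=S_k=S\setminus\{u\}.
\]
For $i=1,\dots,k$ in turn, add $u$ to $S_i$ and then delete $d$ from $S_i$. This is a geodesic. After each addition, one of $S_1,\dots,S_k$ equals $S$ and the others have size $\ell-1$, so the word is an $(\ell-1)$-extension of $W$ and has colour $1$. At all other times the word is an $(\ell-1)$-extension of $W'$ and has colour $0$. We obtain $2k>k$ jumps, contrary to (a). This proves the claim.

The case $\ell=1$ shows that some word $\{a_1\}\{a_2\}\cdots\{a_p\}$ of one-element letters has colour $1$. Take a shortest one. By (b), $p\ge t+1$. Start from the set $\{(2i-1,a_i):1\le i\le p\}$, and for $i=1,\dots,p$ in turn, delete $(2i-1,a_i)$ and then add $(2i,a_i)$. Each deletion gives a shorter word of one-element letters, which has colour $0$. Each addition restores the original word. This geodesic has $2p\ge2t+2$ jumps, again contrary to (a).
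\end{proof}

\begin{proof}[Proof of Theorem \ref{lopsided}]
Put $k=2t+1$. By Theorem \ref{unbounded} there is an $s\ge1$ such that every $(s,s)$-admissible colouring has instability greater than $k$. Define
\[
G(q)=\max_{1\le r\le q} r\,N(t,r),\qquad h_0=s,\qquad h_{i+1}=h_i+G(h_i)+s,
\]
and let
\[
h=h_k,\qquad M=\sum_{q=1}^{h}N(t,q),\qquad T=s+hM.
\]
Suppose that $f$ is $(t,T)$-admissible and that $\inst(f)\le k$.

Fix a set $Z$ with $|Z|\le T-s$. We first note that every $X\subseteq V\setminus Z$ is contained in a set $X'\subseteq V\setminus Z$ with
\begin{equation}
\label{dense}
f(X')=1\quad\text{and}\quad |X'|\le|X|+s.
\end{equation}
Otherwise the restriction of $f$ to $[X,V\setminus Z]$ would be $(s,s)$-admissible, contrary to the choice of $s$.

We claim that there is a set $K\subseteq V\setminus Z$ with $1\le|K|\le h$ such that
\begin{equation}
\label{robust}
f(K\cup A)=1\quad\text{for all } A\subseteq V\setminus Z\text{ with }|A|\le G(|K|).
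\end{equation}
To find it, apply \eqref{dense} to $\emptyset$. This gives a nonempty set $K$ of colour $1$ and size at most $h_0$. If \eqref{robust} fails for some $A$, apply \eqref{dense} to $K\cup A$, and take the result as the new $K$. After $i$ such replacements, $|K|\le h_i$. Each replacement adds two colour changes to an increasing chain, so there are at most $k$ of them. The claim follows.

Now choose $K_1,\dots,K_M$ in turn, obtaining $K_i$ from the claim with $Z=K_1\cup\dots\cup K_{i-1}$. This is allowed because $|Z|\le hM=T-s$. By the choice of $M$, there is a $q\le h$ such that at least $N(t,q)$ of these sets have size $q$. Keep exactly $N(t,q)$ of them, in their original order. Their union has at most $G(q)$ elements, so \eqref{robust} gives condition (ii) of Lemma \ref{rows} for the restriction of $f$ to this union. Condition (i) holds by admissibility. Thus $\inst(f)\ge2t+2$, a contradiction.

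To see that the bound is attained, let $n\ge t+T+1$, and let $f(X)=1$ exactly when $|X|\ge t+1$. This colouring is $(t,T)$-admissible. On a geodesic, each jump from $0$ to $1$ ends at a set of size $t+1$ and adds an element that is never deleted. There are therefore at most $t+1$ such jumps. Reversing the geodesic shows the same for jumps from $1$ to $0$.
\end{proof}

Replacing $f(X)$ by $1-f(V\setminus X)$ shows that Theorem \ref{lopsided} also holds for $(T,t)$-admissible colourings. This covers a natural class of decision rules. Call $f$ \emph{monotone} if $X\subseteq Y$ implies $f(X)\le f(Y)$, and \emph{transitive} if it is invariant under a group of permutations that acts transitively on $V$.

\begin{corollary}
\label{transitive}
If $f$ is $(t,t)$-admissible, monotone and transitive, and $n>T(t)^2$, then $\inst(f)\ge2t+2$.
\end{corollary}

\begin{proof}
It suffices to show that $f$ is $(t,T)$-admissible or $(T,t)$-admissible. If it is neither, there are sets $A$ and $B$ of size at most $T$ with $f(A)=1$ and $f(V\setminus B)=0$. For a uniformly random element $g$ of the group, the expected size of $g(A)\cap B$ is $|A||B|/n<1$. So $g(A)\subseteq V\setminus B$ for some $g$, which contradicts monotonicity.
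\end{proof}

We turn to the opposite extreme, $n=2t+2$, where only the middle layer of the cube can be coloured freely.

\begin{theorem}
\label{middle}
If $n=2t+2$ and $f$ is $(t,t)$-admissible, then
\[
\inst(f)\ge 2t+2-\frac{\pi}{2}\cdot\frac{t+2}{\sqrt{t+1}}.
\]
\end{theorem}

Here we need a path through the middle layer with \emph{few} colour changes, since two neighbouring sets of the same colour yield two jumps. Hollom \cite{hollom} showed that every two-colouring of the edges of the $n$-cube has a full geodesic with $O(\sqrt n)$ colour changes. He did so by comparing, at a random vertex, the directions already used with those still available. The proof below adapts his averaging argument to vertex colourings of the middle layer.

\begin{proof}
Let $m=t+1$, so that $n=2m$. We construct random $m$-element sets $X_0,\dots,X_m$, where $X_r$ is obtained from $X_{r-1}$ by deleting an element of $X_0$ and adding an element outside $X_0$. We maintain the property that $(X_0,X_r)$ is uniformly distributed over the pairs of $m$-element sets with $|X_0\setminus X_r|=r$.

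Choose $X_0$ uniformly. Given $X_{r-1}$, where $1\le r\le m$, choose $a$ uniformly from $X_0\cap X_{r-1}$, and put
\[
U=X_{r-1}\setminus\{a\},\qquad P=X_0\setminus U,\qquad R=V\setminus(X_0\cup U).
\]
Then $|P|=r$ and $|R|=m+1-r$. The triple $(X_0,U,a)$ is uniform subject to $|U|=m-1$, $|P|=r$ and $a\in P$. In particular, given $(X_0,U)$, the element $a$ is uniform in $P$.

Call $x\in V\setminus U$ \emph{good} if $f(U\cup\{x\})=1$, and let $\alpha$ and $\beta$ be the proportions of good elements in $P$ and in $R$. Given $(X_0,U)$, choose $b$ uniformly from $R$, coupled with $a$ so that exactly one of $a,b$ is good with probability $|\alpha-\beta|$. Let $X_r=U\cup\{b\}$. The triple $(X_0,U,b)$ is uniform, and each possible pair $(X_0,X_r)$ arises from exactly $r$ such triples. So the required uniformity is maintained.

Given $U$, the set $P$ is a uniformly random $r$-element subset of the $m+1$ elements outside $U$, and $R$ consists of the others. If $\theta$ is the proportion of good elements outside $U$, then
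\[
\alpha-\beta=\frac{m+1}{m+1-r}\,(\alpha-\theta),
\qquad
\mathbb E\bigl[(\alpha-\theta)^2\mid U\bigr]=\frac{\theta(1-\theta)(m+1-r)}{rm},
\]
the latter by the formula for the variance of a hypergeometric variable. Since $\theta(1-\theta)\le 1/4$, the Cauchy--Schwarz inequality gives
\[
\mathbb P\bigl(f(X_{r-1})\ne f(X_r)\bigr)=\mathbb E|\alpha-\beta|
\le\frac{m+1}{2\sqrt m}\cdot\frac1{\sqrt{r(m+1-r)}}.
\]
By convexity,
\[
\sum_{r=1}^m\frac1{\sqrt{r(m+1-r)}}\le\int_0^{m+1}\frac{dx}{\sqrt{x(m+1-x)}}=\pi.
\]
Hence there is an outcome in which the number $c$ of indices $r$ with $f(X_{r-1})\ne f(X_r)$ is at most $\pi(m+1)/(2\sqrt m)$.

Between $X_{r-1}$ and $X_r$, insert their intersection if $f(X_{r-1})=1$, and their union if $f(X_{r-1})=0$. This produces a full geodesic. The intersection has $t$ elements and so has colour $0$, while the union misses $t$ elements and so has colour $1$. Thus the step out of $X_{r-1}$ is always a jump, and the step into $X_r$ is a jump whenever $f(X_{r-1})=f(X_r)$. The geodesic has $2m-c$ jumps, as required.
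\end{proof}

We remark that the loss in Theorem \ref{unbounded} comes from step (2), where the radius shrinks by a factor of about $2k+1$ in exchange for two jumps. The construction uses only the face below $Y$, although there is an equally good face above $Z$. The difficulty in using both is that the starting set of the second geodesic affects the colours seen by the first. It would be interesting to know whether this can be overcome to give a lower bound that is polynomial in $t$. The exact conjecture remains open even for $n=2t+2$.

\end{document}
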